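\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\title[Neumann problems for graph curvature equations]
{Robin and Neumann problems for graph curvature equations in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Robin and Neumann problems for the scalar curvature equation of admissible graphs in every dimension $n\ge3$, under a volume condition that cannot be improved. This extends a three-dimensional theorem of Qiu. The boundary data may vary, and in the Robin problem the curvature may vary and the domain need only be uniformly $2$-convex. We also prove a global second-derivative estimate for the $\sigma_k$-curvature equation, for every $2\le k\le n-1$, when $0<u_\nu\le1$. It solves the classical Neumann problem when the volume is less than $2^{-n/2}$ times the critical one.
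\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$ and $2\le k\le n-1$, and let $\Omega\subset\mathbb R^n$ be a bounded domain with outer unit normal $\nu$. For a function $u$ on $\overline\Omega$, put $W=(1+|Du|^2)^{1/2}$, and let $\kappa$ be the principal curvatures of its graph $\Sigma$ with respect to $N=(-Du,1)/W$. We call $u$ \emph{admissible} if
\[
 \kappa\in\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}\quad\text{on }\overline\Omega .
\]
The domain is \emph{uniformly $k$-convex} if the second fundamental form $\Pi$ of $\partial\Omega$ satisfies $\sigma_j(\Pi)>0$ for $1\le j\le k$. For $a>0$ and $f>0$ we consider
\begin{equation}\label{eq:robin}
 \sigma_k(\kappa)=f(x)\ \text{ in }\Omega,\qquad
 u_\nu=-au+\varphi_0(x)\ \text{ on }\partial\Omega .
\end{equation}
Let $V_{n,k}$ be the volume of the ball of radius $R_{n,k}=\binom nk^{1/k}$ in $\mathbb R^n$, and set
\[
 \mu=\Bigl(\frac1{V_{n,k}}\int_\Omega f^{n/k}\Bigr)^{1/n},\qquad
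 r_0=\frac{\mu}{\sqrt{1-\mu^2}}\quad\text{if }\mu<1 .
\]

\begin{theorem}[The Robin problem]\label{thm:robin}
Let $0<\alpha<1$ and let $\Omega$ be uniformly $k$-convex with $C^{4,\alpha}$ boundary. Let $f\in C^{2,\alpha}(\overline\Omega)$ be positive with $\mu<1$, and let $\varphi_0\in C^{3,\alpha}(\partial\Omega)$. Suppose that either
\begin{enumerate}
\item[(i)] $k=2$, or
\item[(ii)] $\varphi_0=0$ and $(1+a\operatorname{diam}\Omega)\,r_0\le1$.
\end{enumerate}
Then \eqref{eq:robin} has exactly one admissible solution $u\in C^{4,\alpha}(\overline\Omega)$.
\end{theorem}

\begin{theorem}[The classical Neumann problem]\label{thm:neumann}
Let $\Omega$ be uniformly convex with $C^{4,\alpha}$ boundary, and let $\varphi_0\in C^{3,\alpha}(\partial\Omega)$. Suppose that either
\begin{enumerate}
\item[(i)] $k=2$ and $|\Omega|<V_{n,2}$, or
\item[(ii)] $\varphi_0=0$ and $|\Omega|<2^{-n/2}V_{n,k}$.
\end{enumerate}
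Then there is exactly one constant $\lambda$ for which
\[
 \sigma_k(\kappa)=1\ \text{ in }\Omega,\qquad u_\nu=\lambda+\varphi_0\ \text{ on }\partial\Omega
\]
has an admissible solution $u\in C^{4,\alpha}(\overline\Omega)$. This solution is unique modulo constants.
\end{theorem}

Both theorems rest on the following estimate, in which $D_Tu$ is the gradient of $u$ along $\partial\Omega$.

\begin{theorem}[Second-derivative estimate]\label{thm:C2}
Let $\Omega$ be uniformly $k$-convex with $C^4$ boundary. Let $u\in C^4(\overline\Omega)$ be an admissible solution of
\[
 \sigma_k(\kappa)=f(x,u)\ \text{ in }\Omega,\qquad u_\nu=\varphi(x,u)\ \text{ on }\partial\Omega,
\]
where $0<f\in C^2(\overline\Omega\times\mathbb R)$ and $\varphi\in C^3(\overline\Omega\times\mathbb R)$. Suppose that either
\begin{enumerate}
\item[(A)] $k=2$, or
\item[(B)] there are $t_0<1$, $\theta>0$ and an admissible $\bar u\in C^2(\overline\Omega)$ with
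\[
 |u_\nu|\,|D_Tu|\le t_0W\quad\text{and}\quad u_\nu\ge\bar u_\nu+\theta\quad\text{on }\partial\Omega .
\]
\end{enumerate}
Then $\max_{\overline\Omega}|D^2u|\le C$. The constant depends only on $n$, $k$, $\Omega$, $\max|Du|$, on bounds along $\Sigma$ for $1/f$ and for the derivatives of $f$ and $\varphi$ of orders at most two and three respectively, and in case \textup{(B)} on $t_0,\theta,\bar u$.
\end{theorem}

Condition (B) holds if $0<c\le u_\nu\le1$ on $\partial\Omega$: take $t_0=\max|Du|/W$ and let $\bar u$ be a small multiple of $|x|^2$.

\begin{remark}[Optimality of the volume threshold]\label{rem:optimal}
For $R\ge R_{n,k}$ no admissible function on $\overline B_R$ satisfies $\sigma_k(\kappa)=1$. So the conditions $\mu<1$ and $|\Omega|<V_{n,2}$ in parts (i) are sharp. Since $V_{3,2}=4\pi\sqrt3$, the case $n=3$, $f=1$, $\varphi_0=0$ recovers the theorems of Qiu \cite{Qiu}.
\end{remark}

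\begin{remark}[Further questions]
One would like parts (i) to hold for every $k$. We have not proved this. For $3\le k\le n-1$, the range $2^{-n/2}V_{n,k}\le|\Omega|<V_{n,k}$ and general $\varphi_0$ remain open. The hypothesis $t_0<1$ is used only in Proposition~\ref{prop:pog}, and we do not know whether it is necessary.
\end{remark}

The Neumann problem for equations of Monge--Amp\`ere type, including the case $k=n$, was solved by Lions, Trudinger and Urbas \cite{LTU}. For Hessian equations on uniformly convex domains it was solved by Ma and Qiu \cite{MaQiu} and Qiu and Xia \cite{QiuXia}. Lyu \cite{Lyu} recently treated rough data and gave counterexamples on nonconvex domains. Hung, Liu and Trudinger \cite{HLT} observed that, for the $2$-Hessian equation, global estimates for oblique problems follow from interior ones.

For curvature equations, the case $k=1$ was studied in \cite{MaXu,MWW} and two-dimensional problems by Urbas \cite{Urbas}. The closest work to ours is \cite{Qiu}. It treats $n=3$, $k=2$ through algebraic identities special to that case, and it poses the boundary second-derivative estimate for general $k$ as an open problem. Qiu and Yan \cite{QiuYan} have since proved the interior estimate for the constant scalar curvature equation in all dimensions.

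The boundary condition says that a certain unit field $Z$ is tangent to $\Sigma$ along $\partial\Sigma$. In general $Z$ is not the conormal. The direction of largest curvature is then not tangent to $\partial\Sigma$, and the derivative of $\kappa_1$ along $Z$ contains third derivatives that the boundary condition does not control. We therefore maximize $h(\xi,\xi)$ over vectors $\xi$ that may slide along $Z$ by an amount $t_0$ at no cost. At a boundary maximum, $\xi$ can then be taken tangent to $\partial\Sigma$. At an interior maximum, the errors caused by sliding are absorbed by $G^2$, where $G=\langle Z,N\rangle$. No bound for $u_{\nu\nu}$ is needed in advance; an estimate sublinear in $\max|h|$ is enough.

Several ingredients are borrowed. The height estimate, the boundary correction of $\log W$, and the use of $G^2$ with a collar coercivity inequality come from \cite{Qiu}. The correction of the mixed derivatives is that of \cite{LTU}, and the weight $(1/W-v_0)^{-1}$ goes back to \cite{CNS5}. Proposition~\ref{prop:pog} adapts the Pogorelov arguments of Chou--Wang \cite{ChouWang} and Sheng--Urbas--Wang \cite{SUW}; see also \cite{Zhou}. A comparison function in the weight was used for Neumann problems of Monge--Amp\`ere type in \cite{JTX}. Case (A) uses the separation theorem of \cite{QiuYan}, which adapts an idea of Li and Wu.

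Section~\ref{sec:prelim} collects identities and first-order estimates. Sections~\ref{sec:normal}--\ref{sec:proof} prove Theorem~\ref{thm:C2}, and Section~\ref{sec:exist} proves the remaining statements.

\section{Preliminaries and first-order estimates}\label{sec:prelim}

\subsection{Geometric conventions and linearization}

Let $X=(x,u(x))$, let $E$ be the upward vertical unit vector, and put $v=\langle N,E\rangle=1/W$. We write $\overline D$ and $\nabla$ for the connections of $\mathbb R^{n+1}$ and $\Sigma$, $h$ for the second fundamental form of $\Sigma$, and $d$ for the distance from $x$ to $\partial\Omega$. Functions of $x$ are also regarded as functions on $\mathbb R^{n+1}$.

Components refer to an orthonormal principal frame $e_i$ of $\Sigma$ with $\kappa_1\ge\dots\ge\kappa_n$. Put $F=\sigma_k^{1/k}$, $F_i=\partial F/\partial\kappa_i$, $\psi=f^{1/k}$, and
\[
 \cL=\sum F_i\nabla_i\nabla_i,\qquad |Y|_F^2=\sum F_iY_i^2,\qquad
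 \cF=\sum F_i,\qquad \cA=\sum F_i\kappa_i^2 .
\]
We use the following standard facts \cite{CNS3,ChouWang,LinTr}:
\begin{gather}
 0<F_1\le\dots\le F_n,\qquad \sum F_i\kappa_i=\psi,\qquad \kappa_k>0,\qquad |h|\le n\kappa_1,\notag\\
 F_i\ge c\cF\ \ (i\ge k),\qquad F_1\kappa_1\ge c\psi,\qquad
 \sum F_iS_{ii}\ge F(S)\ \ (S\in\overline\Gamma_k).\label{eq:facts}
\end{gather}
Taking $S=I$ and $S=\operatorname{diag}(1/F_i)$ gives $\cF\ge1$ and $\prod F_i\ge c$. The structure equations give
\begin{gather}
 \nabla_iN=-\kappa_ie_i,\qquad \cL X=\psi N,\qquad \cL N=-\nabla\psi-\cA N,\label{eq:structure}\\
 (\cL h)(\xi,\xi)=Q_\xi+\nabla^2\psi(\xi,\xi)+\psi|h\xi|^2-\cA\,h(\xi,\xi).\label{eq:simons}
\end{gather}
Here $Q_\xi=-D^2F[\nabla_\xi h,\nabla_\xi h]$. The tensor $h_{ijl}=\nabla_lh_{ij}$ is fully symmetric, and concavity gives
\begin{equation}\label{eq:Q}
 Q_\xi\ge\sum_{\kappa_i\ne\kappa_j}\frac{F_j-F_i}{\kappa_i-\kappa_j}\,h_{ij\xi}^2,
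\end{equation}
where every summand is nonnegative.

We also use the comparison principle. Suppose that $u,\tilde u$ are admissible and $\sigma_k(\kappa[u])\ge\sigma_k(\kappa[\tilde u])$. Near a point where $Du=D\tilde u$, all convex combinations of $u$ and $\tilde u$ are admissible, so $u-\tilde u$ is a subsolution of a linear elliptic equation without zeroth-order term. Hence $u-\tilde u$ has no interior maximum unless it is constant.

\begin{lemma}[Lyu {\cite[(2.6)]{Lyu}}]\label{lem:algebra}
One has $\cA\le C(n)\kappa_1^2F_1$.
\end{lemma}

\begin{proof}
Put $q=\sigma_{k-1}(\kappa|1)>0$ and $q_i=\sigma_{k-2}(\kappa|1i)>0$. Since $\sigma_k=\kappa_1q+\sigma_k(\kappa|1)>0$,
\[
 \sum_{i>1}\kappa_i^2q_i=\sigma_1(\kappa|1)\,q-k\sigma_k(\kappa|1)\le C\kappa_1q .
\]
Now multiply $\sigma_{k-1}(\kappa|i)=q+(\kappa_1-\kappa_i)q_i$ by $\kappa_i^2$ and sum.
\end{proof}

\begin{lemma}\label{lem:level}
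Let $\eta$ be a $C^2$ function on an open subset of $\mathbb R^{n+1}$ with $\overline D\eta\ne0$. Suppose that the restriction of $\overline D^2\eta-\theta I$ to $(\overline D\eta)^\perp$ lies in $\overline\Gamma_k$, where $\theta>0$. Then on $\Sigma$
\[
 \cL\eta\ge\tfrac\theta2\cF-C|\nabla\eta|_F^2-C,
\]
with $C$ depending on $\theta$ and on bounds for $\psi$, $|\overline D\eta|^{\pm1}$ and $|\overline D^2\eta|$.
\end{lemma}

\begin{proof}
Let $m=\pm\overline D\eta/|\overline D\eta|$, with the sign chosen so that $\langle m,N\rangle\ge0$. The reflection $R$ in $(m+N)^\perp$ maps $T_X\Sigma$ isometrically onto $m^\perp$, and $|Re_i-e_i|\le\sqrt2\,|\langle m,e_i\rangle|$. By \eqref{eq:facts}, $\sum F_i\overline D^2\eta(Re_i,Re_i)\ge\theta\cF$. Hence
\[
 \cL\eta=\sum F_i\overline D^2\eta(e_i,e_i)+\psi\langle N,\overline D\eta\rangle
 \ge\theta\cF-C\sum F_i|\nabla_i\eta|-C,
\]
and Young's inequality finishes the proof.
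\end{proof}

\subsection{The height estimate}

\begin{lemma}\label{lem:height}
If $\mu<1$, every admissible solution of \eqref{eq:robin} satisfies
\[
 \min\varphi_0-(1+a\operatorname{diam}\Omega)\,r_0\le au\le\max\varphi_0 .
\]
\end{lemma}

\begin{proof}
Since $\sigma_1>0$, the maximum of $u$ is attained on $\partial\Omega$. There $u_\nu\ge0$, which gives the upper bound.

For the lower bound, suppose that $r=(\min\varphi_0-a\min u)/(1+a\operatorname{diam}\Omega)$ is positive. If $u-p\cdot x$ has its minimum at $y\in\partial\Omega$, then $\varphi_0(y)-au(y)\le|p|$ and $u(y)\le\min u+|p|\operatorname{diam}\Omega$, so $|p|\ge r$. Thus $Du$ maps the interior lower contact set $\mathcal C$ onto a set containing $B_r$. The map $Du/W$ has Jacobian $\sigma_n(\kappa)$, and on $\mathcal C$ Maclaurin's inequality gives $0\le\sigma_n\le R_{n,k}^{-n}f^{n/k}$. By the area formula $r/\sqrt{1+r^2}\le\mu$, that is, $r\le r_0$.
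\end{proof}

\subsection{The global gradient estimate}

\begin{proposition}\label{prop:gradient}
Let $u\in C^3(\overline\Omega)$ be an admissible solution of \eqref{eq:robin} with $0<a\le a_0$. Then $|Du|\le C$, where $C$ depends on $n,k,\Omega,a_0$, $\|f\|_{C^1}$, $\min f$, $\|\varphi_0\|_{C^2}$, $\max|au|$ and $\operatorname{osc}u$. If $\Omega$ is uniformly convex and $f$ is constant, then $C$ does not depend on $\operatorname{osc}u$.
\end{proposition}

\begin{proof}
Extend $\varphi_0$ so that it is constant along normals near $\partial\Omega$, and put $\varphi=\varphi_0-ax_{n+1}$. Let $\rho\in C^3(\overline\Omega)$ equal $-d$ near $\partial\Omega$, and set
\[
 \Psi=\log W+vJ,\qquad J=\varphi\langle N,\overline D\rho\rangle+v\varphi^2 .
\]
Near the boundary $vJ=\varphi(\varphi-u_\nu)/W^2$. The terms in $u_{\nu\nu}$ cancel, and tangential differentiation of the boundary condition gives
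\begin{equation}\label{eq:Psi-bdry}
 W^2\Psi_\nu=D_Tu\cdot D_T\varphi_0-\Pi(D_Tu,D_Tu)-a|Du|^2 .
\end{equation}
By \eqref{eq:structure},
\[
 \cL\log W\ge\cA+|\nabla\log W|_F^2-|D\psi|,\qquad |\cL v|\le Cv(\cA+1),\qquad
 |\cL J|+|\nabla J|_F^2\le C(\cA+\cF).
\]
Since $\nabla v=-v\nabla\log W$, it follows that, where $W$ is large,
\begin{equation}\label{eq:Psi-int}
 \cL\Psi\ge\tfrac12\bigl(\cA+|\nabla\log W|_F^2\bigr)-Cv\cF-|D\psi| .
\end{equation}

Consider $\Psi+\zeta$ with $\zeta=K(u-C_1\rho)$ and $K\ge1$. By \eqref{eq:Psi-bdry}, a fixed large $C_1$ excludes a boundary maximum. Suppose that $W$ is large at an interior maximum. There $\langle\nabla\rho,\nabla u\rangle=O(v)$ and $|\nabla u|^2=1-v^2$, so $\nabla_i\zeta\,\nabla_iu\ge K/(2n)$ for some $i$. For this index $|\nabla_iu|\ge c$. As $\nabla_i\log W=W\kappa_i\nabla_iu$, the first-order condition becomes
\[
 (1+O(v))\,W\kappa_i\nabla_iu=-\nabla_i\zeta+O(v).
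\]
Thus $\kappa_i<0$, so $F_i\ge c\cF$, and $|\nabla_i\log W|\ge K/(4n)$. Now \eqref{eq:Psi-int} yields $0\ge(cK^2-CK)\cF$, which is false for large $K$. So $W$ is bounded at the maximum point, and the first assertion follows.

For the second assertion consider $\Psi+\eps|x|^2$. If $\eps$ is small and $W$ is large, \eqref{eq:Psi-bdry} and uniform convexity exclude a boundary maximum. Since $k\le n-1$, we have $\cL|x|^2\ge2(\cF-F_n)-C\ge c\cF-C$. Also $\cA\cF\ge\psi^2$. At an interior maximum with $W$ large in terms of $\eps$, therefore,
\[
 0\ge\tfrac12\cA+\tfrac c2\eps\cF-C\eps\ge c\sqrt\eps-C\eps .
\]
This is false for small $\eps$.
\end{proof}

\section{The double-normal estimate}\label{sec:normal}

In Sections~\ref{sec:normal}--\ref{sec:proof}, $u$ is as in Theorem~\ref{thm:C2}, and $c$, $C$ and the constants in $O(\cdot)$ depend only on the data listed there. Fix $v_0>0$ with $v\ge2v_0$, and put $M=1+\max|h|$.

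Choose $d_0\le1$ so that $d$ is $C^4$ and has uniformly $k$-convex level sets in $\{d\le d_0\}$. In this collar put $\nu=-\overline Dd$ and
\[
 Z=\frac{\nu+\varphi E}{\sqrt{1+\varphi^2}},\qquad G=\langle Z,N\rangle,\qquad
 \ell(\xi)=\sqrt{1+\varphi^2}\,\langle\nu,\xi\rangle,\qquad
 \beta(\xi)=\langle\overline D_\xi Z,N\rangle .
\]
Then $\ell(Z)=1$, $\ell(E)=0$ and $T\partial\Sigma=T\Sigma\cap\ker\ell$. The boundary condition is $G=0$ on $\partial\Sigma$. By \eqref{eq:structure},
\begin{equation}\label{eq:G}
 \nabla_iG=-\kappa_iZ_i+\beta(e_i),\qquad
 |\cL G+\cA G|\le C\bigl(\cF+\sqrt{\cA\cF}\bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq:d}
 -\cL d\ge c\cF-C|\nabla d|_F^2 .
\end{equation}
Indeed, Lemma~\ref{lem:level} applied to $-d$ gives this up to an additive constant. If $\cF$ is large, the first term absorbs the constant. Otherwise $F_1\ge c$, and the second term absorbs it because $|\nabla d|\ge v$.

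\begin{lemma}\label{lem:holder}
There is $\gamma\in(0,\frac12]$ such that $|G|\le Cd^\gamma$ in the collar.
\end{lemma}

\begin{proof}
Let $\omega=Bd^\gamma$ on $\{d\le\delta\}$, where $v_0B\delta^\gamma\ge1$. Suppose that $\pm G/(v-v_0)-\omega$ has a positive maximum $m$. It is attained where $0<d<\delta$, and there $\pm G-(v-v_0)(\omega+m)$ has the maximum value zero. In particular $\omega+m\le1/v_0$. We have $\cL v=-\cA v+O(1)$ and $|\nabla v|_F^2\le\cA$. With \eqref{eq:G} and \eqref{eq:d}, this gives
\[
 0\ge v_0\omega\cA-C\bigl(\cF+\sqrt{\cA\cF}\bigr)-2\omega'\sqrt\cA\,|\nabla d|_F
 +c\omega'\cF+\bigl(v_0|\omega''|-C\omega'\bigr)|\nabla d|_F^2 .
\]
Absorb the two terms containing $\sqrt\cA$ by Young's inequality, and use $|\omega''|=(1-\gamma)\omega'/d$ and $\omega'^2/\omega=\gamma\omega'/d$. Then
\[
 0\ge\Bigl(c\omega'-C-\frac C\omega\Bigr)\cF
 +\frac{\omega'}d\bigl(v_0(1-\gamma)-C\gamma-Cd\bigr)|\nabla d|_F^2 .
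\]
Choose $\gamma$ and $\delta$ so that the last bracket is positive. Since $\omega'\ge\gamma B$ and $\omega\omega'\ge\gamma B^2$, a large $B$ gives a contradiction.
\end{proof}

\begin{proposition}\label{prop:normal}
On $\partial\Sigma$ one has $|h(Z,Z)|\le CM^{1-\gamma}$.
\end{proposition}

\begin{proof}
Let $s=\eps_1/M$ with $\eps_1$ small. On $\{d\le s\}$ we have $|G|\le C_1s^\gamma$, where $C_1\ge1$. Put
\[
 B=2C_1s^{\gamma-1},\qquad \omega=B\Bigl(d-\frac{d^2}{4s}\Bigr).
\]
Then $|G|\le Bs$ and $B^2\ge1/s$, and $|G|\le\omega$ where $d=0$ or $d=s$. Lemma~\ref{lem:algebra} gives $\cA\le CM^2|\nabla d|_F^2$. Hence
\begin{align*}
 \cL(\pm G-\omega)&\ge-Bs\cA-C\bigl(\cF+\sqrt{\cA\cF}\bigr)+cB\cF+\Bigl(\frac B{2s}-CB\Bigr)|\nabla d|_F^2\\
 &\ge\Bigl(\frac{cB}2-C\Bigr)\cF+\frac Bs\Bigl(\frac12-Cs-Cs^2M^2\Bigr)|\nabla d|_F^2 ,
\end{align*}
which is positive when $\eps_1$ is small. Thus $|G|\le Bd$, so $|\nabla G|\le CM^{1-\gamma}$ on $\partial\Sigma$. Now apply \eqref{eq:G}.
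\end{proof}

\section{Tangential boundary estimates}\label{sec:tangential}

\subsection{The auxiliary function}

Let $\cU$ be the closure of a relatively open subset of $\Sigma$. Let $\chi=\chi(d)$ be a $C^2$ function with values in $[0,1]$, let $\zeta$ be a $C^2$ function on $\cU$, and let $t_0\ge0$. From now on $c,C$ may depend on $t_0$.

We fix $\eps>0$ small in terms of the data and $t_0$, and take $\Lambda\ge\Lambda_0(\eps)\ge1$. We assume that
\begin{equation}\label{eq:small}
 d<d_0\quad\text{and}\quad\Lambda|G|\le\eps\qquad\text{on }\cU\cap\operatorname{supp}\chi .
\end{equation}
Constants $C_*\ge1$ may also depend on $\eps$ and $\|\chi\|_{C^2}$. None of $c,C,C_*$ depends on $\Lambda$, $\cU$ or $\zeta$. Define
\begin{align*}
 \tilde h(\xi,\xi)&=h(\xi,\xi)-2\chi\beta(\xi)\ell(\xi),\\
 P&=|\xi-t\chi Z|^2+\eps\chi\,\ell(\xi)^2,\\
 \Theta&=v-v_0+\chi\bigl(v_0\ell(N)G-\Lambda G^2\bigr).
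\end{align*}
By \eqref{eq:small}, $v_0/2\le\Theta\le v-v_0/2$. For $X\in\cU$, $|t|\le t_0$ and $\xi\in T_X\Sigma$ with $\tilde h(\xi,\xi)>0$, set
\begin{equation}\label{eq:Phi}
 \Phi(X,\xi,t)=\log\tilde h(\xi,\xi)-P-\log\Theta+\zeta .
\end{equation}

If $\max_\cU|h|$ is large, $\Phi$ attains its maximum, say at $(X_0,\xi,t)$. Write $w=\tilde h(\xi,\xi)$ at this point. Stationarity under scaling of $\xi$ gives $|\xi|^2-t_0|\xi|\le1$, so $|\xi|\le1+t_0$. Comparison with $(X,e_1,0)$ gives
\begin{equation}\label{eq:compare}
 (\kappa_1(X)-C)\,e^{\zeta(X)}\le Cw\,e^{\zeta(X_0)}\qquad(X\in\cU).
\end{equation}
In particular $|h(X_0)|\le C(1+w)$. When differentiating on $\Sigma$, we fix $t$ and extend $\xi$ by parallel transport along the geodesics from $X_0$.

\subsection{Boundary reduction}

\begin{lemma}\label{lem:boundary}
Assume that $|u_\nu||D_Tu|\le t_0W$ on $\partial\Omega$. Suppose that $X_0\in\partial\Sigma$, and that near $X_0$ we have $\cU=\Sigma$ and $\chi=1$. If $M\ge C_*$ and $w\ge M^{1-\gamma/2}$, then $\nabla_Z\zeta(X_0)\ge-C_0$, where $C_0$ depends only on the data and $t_0$.
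\end{lemma}

\begin{proof}
We first show that $\xi$ may be taken tangent to $\partial\Sigma$. At $X_0$ the vector $Z$ is tangent to $\Sigma$. Write $\xi=\tau+sZ$ with $s=\ell(\xi)$ and $\tau\in T\partial\Sigma$. By \eqref{eq:G}, $\tilde h(\tau,Z)=-\nabla_\tau G=0$, so
\[
 w=\tilde h(\tau,\tau)+s^2\tilde h(Z,Z).
\]
Proposition~\ref{prop:normal} gives $\tilde h(\tau,\tau)\ge w/2$ and $\tilde h(Z,Z)\le\eps\tilde h(\tau,\tau)$. Hence $\log w\le\log\tilde h(\tau,\tau)+\eps s^2$.

Put $\tau^\perp=\tau-\langle\tau,Z\rangle Z$, $\hat\tau=\tau/|\tau^\perp|$ and $\hat t=\langle\hat\tau,Z\rangle$. Since $P\ge|\tau^\perp|^2+\eps s^2$,
\[
 \log w-P\le\log\tilde h(\tau,\tau)-|\tau^\perp|^2\le\log\tilde h(\hat\tau,\hat\tau)-1 .
\]
The right-hand side is the value of $\log\tilde h-P$ at $(\hat\tau,\hat t)$. Write $\tau=(\tau',\tau_E)$, where $\tau'\perp\nu$ and $|\tau_E|\le|D_Tu||\tau'|$. Then
\[
 \hat t^{\,2}=\frac{\varphi^2\tau_E^2}{(1+\varphi^2)|\tau'|^2+\tau_E^2}
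 \le\frac{u_\nu^2|D_Tu|^2}{W^2}\le t_0^2 .
\]
So $(X_0,\hat\tau,\hat t)$ is also a maximum point, and $\tilde h(\hat\tau,\hat\tau)\ge cw$. We may therefore assume that $\xi\in T\partial\Sigma$. Then $w=h(\xi,\xi)$ and $|h|\le Cw$.

Next we differentiate the boundary condition. Take a curve in $\partial\Sigma$ with velocity $\xi$ at $X_0$, and let $Y$ be its covariant acceleration in $\Sigma$. Differentiating $d=0$ twice gives $\ell(Y)=-w\,\ell(N)+O(1)$. Differentiating $G=0$ twice gives $\nabla^2G(\xi,\xi)=-\ell(Y)\nabla_ZG$. On the other hand, $\nabla^2G(\xi,\xi)=-h_{\xi\xi Z}+O(w)$ because $G=0$. As $\nabla_ZG=O(w)$, we obtain
\begin{equation}\label{eq:Zw}
 \nabla_Z\log\tilde h(\xi,\xi)=-\ell(N)\nabla_ZG+O(1).
\end{equation}

By \eqref{eq:G}, every $Y\in T_{X_0}\Sigma$ satisfies $h(Z,Y)=-\ell(Y)\nabla_ZG+O(|Y|)$. For $Y=E-vN$ we have $\ell(Y)=-v\,\ell(N)$, and so
\[
 \nabla_Zv=-h(Z,E-vN)=-v\,\ell(N)\nabla_ZG+O(1).
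\]
The definition of $\Theta$ now gives $\nabla_Z\log\Theta=-\ell(N)\nabla_ZG+O(1)$, which cancels \eqref{eq:Zw} up to $O(1)$. Finally $\nabla_ZP=O(1)$, since $G=\ell(\xi)=0$. The vector $Z$ points out of $\Sigma$, so $0\le\nabla_Z\Phi\le\nabla_Z\zeta+C_0$.
\end{proof}

\subsection{Interior maxima}

\begin{lemma}\label{lem:interior}
If $X_0$ is an interior point of $\cU\setminus\partial\Sigma$ and $w\ge C_*$, then at $X_0$
\begin{equation}\label{eq:basic}
 0\ge\frac{v_0}8\cA+\Lambda\chi|\nabla G|_F^2-C_*\bigl(\cF+|\nabla\zeta|_F^2\bigr)+\cL\zeta .
\end{equation}
\end{lemma}

\begin{proof}
As a vector of $\mathbb R^{n+1}$, the field $\xi$ has constant length, and at $X_0$
\[
 \overline D_i\xi=\kappa_i\xi_iN,\qquad \cL\xi=(\nabla_\xi\psi)N-\sum F_i\kappa_i^2\xi_ie_i .
\]
Hence a function $H(X,N,\xi)$ with bounded derivatives up to order two satisfies $|\nabla_iH|\le C(1+|\kappa_i|)$ and $|\cL H|\le C(\cA+\cF)$. This applies to $\ell(\xi)^2$, $\ell(N)$ and $\beta(\xi)\ell(\xi)$. For $\langle\xi,Z\rangle$, the first identity in \eqref{eq:G} gives the better bounds
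\begin{equation}\label{eq:xiZ}
 \nabla_i\langle\xi,Z\rangle=G\kappa_i\xi_i+O(1),\qquad
 |\cL\langle\xi,Z\rangle|\le C\bigl(\sqrt\cA\,|\nabla G|_F+\sqrt{\cA\cF}+\cF\bigr).
\end{equation}
Terms containing a derivative of $\chi$ contribute at most $C_*(\cF+\sqrt{\cA\cF})$ to $\cL P$ and $\cL\Theta$. Put
\[
 \mathcal E=C\eps\cA+C\eps^{-1}\chi|\nabla G|_F^2+C_*\cF,\qquad b_i=\eps|\kappa_i|+C_* .
\]
By \eqref{eq:G}, \eqref{eq:small}, \eqref{eq:xiZ} and Young's inequality,
\begin{gather*}
 |\nabla_iP|\le Cb_i,\qquad |\nabla_i\Theta|\le C|\kappa_i|+C_*,\\
 \cL P\le\mathcal E,\qquad \cL\Theta\le-v\cA-2\Lambda\chi|\nabla G|_F^2+\mathcal E .
\end{gather*}
Since $|h|\le Cw$ and $|h\xi|\ge cw$, identity \eqref{eq:simons} gives, for $w\ge C_*$,
\[
 \frac{\cL\bigl(\tilde h(\xi,\xi)\bigr)}w\ge\frac{Q_\xi}w-(1+\eps)\cA+cw-C_*\cF .
\]

Write $y_i=\nabla_i\log\tilde h(\xi,\xi)$ and $q_i=\nabla_i\log\Theta$. We have $v/\Theta\ge1+v_0/2$ and $\Theta\le1$. So if $\eps$ is small and $\Lambda_0$ is a large multiple of $1/\eps$, then
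\begin{equation}\label{eq:LPhi}
 \cL\Phi\ge\frac{Q_\xi}w+\sum F_i(q_i^2-y_i^2)+\frac{v_0}4\cA+\Lambda\chi|\nabla G|_F^2+cw-C_*\cF+\cL\zeta .
\end{equation}
The first-order condition is
\begin{equation}\label{eq:first}
 y_i=q_i+\nabla_iP-\nabla_i\zeta .
\end{equation}
It implies
\begin{equation}\label{eq:qy}
 q_i^2-y_i^2\ge-\eps q_i^2-\frac2\eps(\nabla_iP-\nabla_i\zeta)^2
 \ge-C\eps\kappa_i^2-C_*\bigl(1+(\nabla_i\zeta)^2\bigr).
\end{equation}
Since $\cL\Phi\le0$ and $Q_\xi\ge0$, \eqref{eq:basic} follows.
\end{proof}

When $t_0<1$, the third-order terms reverse the sign of the term $|\nabla\zeta|_F^2$.

\begin{proposition}\label{prop:pog}
Let $t_0<1$, and let $\bar u$ be an admissible $C^2$ function on the projection of $\cU$. Put $\eta=\bar u(x)-x_{n+1}$ and $\zeta=K\eta$. There is $K_0$, depending on the data, $C_*$ and $\bar u$, with the following property. If $K\ge K_0$ and $X_0$ is an interior point of $\cU\setminus\partial\Sigma$, then $w\le C_K$.
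\end{proposition}

\begin{proof}
Fix $K\ge1$. We write $o(1)$ for quantities that tend to zero as $w\to\infty$ with all parameters fixed. By \eqref{eq:basic}, $\cA\le C_K\cF$. Set
\[
 I=\{i:\kappa_i\ge\sqrt w\},\qquad J=\{j:K^2F_j\ge\cF\}.
\]
For $j\in J$ we have $|\kappa_j|\le C_K$, and then $|y_j|\le C_K$ by \eqref{eq:first}. For $i\in I$ we have $F_i\le C_K\cF/w$. Negative curvatures are bounded by $C_K$, in view of \eqref{eq:facts}. So for large $w$ the sets $I$ and $J$ are disjoint, and $|\kappa_i|\le\sqrt w$ for $i\notin I$.

Split $\xi=\xi'+\xi''$ with $\xi'=\sum_{i\in I}\xi_ie_i$. Then $\tilde h(\xi'',\cdot)=o(1)w$. For $j\in J$ put
\[
 y_j'=h_{\xi\xi'j}/w,\qquad y_j''=h_{\xi\xi''j}/w,
\]
so that $y_j=y_j'+y_j''+o(1)$.

The concavity term controls $y_j'$. For $i\in I$ and $j\in J$ we have $(F_j-F_i)/(\kappa_i-\kappa_j)=(1+o(1))F_j/\kappa_i$. Also $\sum_I\kappa_i\xi_i^2=(1+o(1))w$. By \eqref{eq:Q} and the Cauchy--Schwarz inequality,
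\begin{equation}\label{eq:gain1}
 \frac{Q_\xi}w\ge\frac{2-o(1)}w\sum_{j\in J}F_j\sum_{i\in I}\frac{h_{ij\xi}^2}{\kappa_i}
 \ge(2-o(1))\sum_{j\in J}F_j(y_j')^2 .
\end{equation}

The freedom to vary $\xi$ controls $y_j''$. Let $\partial$ denote the derivative at $s=0$ when $\xi$ is replaced by $\xi+s\xi''$; we extend $\xi''$ by parallel transport as well. The condition $\partial\Phi=0$ reads
\[
 |\xi''|^2-t\chi\langle Z,\xi''\rangle+\eps\chi\,\ell(\xi)\ell(\xi'')=o(1).
\]
Hence $|\xi''|^2\le t_0^2+C\eps+o(1)$. With $\vartheta=(1+t_0^2)/2<1$ and $\eps$ small, it follows that
\[
 -\partial^2\Phi=2|\xi''|^2+2\eps\chi\,\ell(\xi'')^2+o(1)\le2\vartheta .
\]
As for $\nabla_jP$, we have $|\nabla_j\partial P|\le Cb_j$. Thus $\nabla_j\partial\Phi=2y_j''+O(b_j)$ for $j\in J$. The Hessian of $\Phi$ in the two directions $e_j$ and $\partial$ is nonpositive, and therefore
\begin{equation}\label{eq:gain2}
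 0\ge\nabla_j\nabla_j\Phi+\frac2\vartheta\bigl(y_j''+O(b_j)\bigr)^2\qquad(j\in J).
\end{equation}

We now combine the two gains. We have $2p^2+\frac2\vartheta q^2\ge\frac2{1+\vartheta}(p+q)^2$ for all real $p,q$, and $\frac2{1+\vartheta}>1$. So \eqref{eq:gain1} and \eqref{eq:gain2} together contribute at least
\[
 \sum_{j\in J}F_j\bigl((1+c)y_j^2-Cb_j^2\bigr)
\]
to \eqref{eq:LPhi}, with $c>0$ independent of $K$. For $j\in J$, \eqref{eq:first} gives $cy_j^2+q_j^2\ge c'K^2(\nabla_j\eta)^2-Cb_j^2$. For $j\notin J$ we use \eqref{eq:qy} and the bound $K^2F_j(\nabla_j\eta)^2\le|\nabla\eta|^2\cF$. The term $\frac{v_0}4\cA$ absorbs all errors of size $C\eps\cA$, and we arrive at
\[
 0\ge cw-C'\cF+c'K^2|\nabla\eta|_F^2+K\cL\eta ,
\]
where $C'$ depends on $C_*$ and $\bar u$ but not on $K$.

Since $\bar u$ is admissible, Lemma~\ref{lem:level} gives $\cL\eta\ge c''\cF-C''|\nabla\eta|_F^2-C''$. If $c''K\ge C'$ and $c'K\ge C''$, we conclude that $cw\le C''K$.
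\end{proof}

\section{Proof of the second-derivative estimate}\label{sec:proof}

Since $|Du|$ is bounded, it suffices to bound $M$. We may assume that $M$ is large.

\begin{proof}[Proof of Theorem~\ref{thm:C2} in case \textup{(B)}]
Take $\cU=\Sigma$ and $\Lambda=\Lambda_0$. By Lemma~\ref{lem:holder}, there is a cutoff $\chi$, equal to one near $d=0$ and depending only on the data, for which \eqref{eq:small} holds. Let $\zeta=K(\bar u(x)-x_{n+1})$. On $\partial\Sigma$,
\[
 \nabla_Z\zeta=\frac{K(\bar u_\nu-u_\nu)}{\sqrt{1+\varphi^2}}\le-cK\theta .
\]
Fix $K\ge K_0$ with $cK\theta>C_0$. The oscillation of $\zeta$ is bounded, so \eqref{eq:compare} gives $w\ge c_KM$. Lemma~\ref{lem:boundary} excludes $X_0\in\partial\Sigma$, and Proposition~\ref{prop:pog} bounds $w$, hence $M$.
\end{proof}

For $k=2$ we allow a large $t_0$ and work in a collar instead.

\begin{lemma}[Collar estimate]\label{lem:collar}
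If $k=2$, there is $\delta>0$, depending only on the data, such that
\[
 M\le C\Bigl(1+\max_{d\ge\delta}|h|\Bigr).
\]
\end{lemma}

\begin{proof}
We claim that where $|G|$ is small and $\kappa_1$ is large,
\begin{equation}\label{eq:coercive}
 |\nabla G|_F^2+|\nabla d|_F^2\ge c\cF .
\end{equation}
Indeed, $-\sum Z_i\nabla_id=\langle Z,\nu\rangle-G\langle N,\nu\rangle\ge c$, so some index $i$ has $|Z_i|\ge c$ and $|\nabla_id|\ge c$. If $i\ge2$, then $F_i\ge c\cF$. If $i=1$, then $|\nabla_1G|\ge c\kappa_1$ by \eqref{eq:G}, and $F_1\kappa_1^2\ge c\kappa_1\ge c\cF$ because $\cF=(n-1)\sigma_1/(2\psi)$. This proves \eqref{eq:coercive}.

Take $t_0=\max_{\partial\Omega}|u_\nu|$, $\chi\equiv1$, $\cU=\Sigma\cap\{d\le\delta\}$ and $\zeta=Ad+\Lambda d^2$. The parameters are chosen in the order $\eps$, $A$, $\Lambda$, $\delta$. The constant $A$ is fixed so that $\nabla_Z\zeta<-C_0$ on $\partial\Sigma$. Given $\Lambda$, we take $\delta$ so small that $\Lambda\delta\le1$ and \eqref{eq:small} holds. Since $\chi\equiv1$, the constant $C_*$ does not depend on $\Lambda$ or $\delta$.

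We may assume that $|h|$ attains its maximum in $\cU$, so that $w\ge cM$ by \eqref{eq:compare}. Lemma~\ref{lem:boundary} excludes $d(X_0)=0$. If $0<d(X_0)<\delta$, then \eqref{eq:basic} and \eqref{eq:coercive} give
\[
 0\ge\Lambda\bigl(|\nabla G|_F^2+|\nabla d|_F^2\bigr)-C_*(1+A)^2\cF
 \ge\bigl(c\Lambda-C_*(1+A)^2\bigr)\cF,
\]
which is false for large $\Lambda$. Hence $d(X_0)=\delta$, and the lemma follows.
\end{proof}

To control the region $\{d\ge\delta\}$ we use three known results on admissible solutions of $\sigma_2(\kappa)=\lambda$, where $\lambda>0$ is constant.

\begin{enumerate}
\item (Ivochkina \cite{Ivochkina}.) If $\lambda\le\lambda_0(n)$, the Dirichlet problem on $B_1$ or $B_2$ with smooth boundary values has a smooth admissible solution.
\item (Korevaar \cite{Korevaar}.) The gradient of a solution on $B_2$ is bounded on $B_{3/2}$ in terms of $n$, $\lambda$ and its oscillation.
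\item (Qiu--Yan \cite[Theorem~3.1]{QiuYan}.) Let $u_1\in C^4(B_{3/2})$ be a solution with constant $\lambda_1$ and $|Du_1|\le L$. Let $u_2\in C^4(B_1)\cap C^2(\overline B_1)$ be a solution with constant $\lambda_2\in(0,\lambda_1)$ and $u_2=u_1$ on $\partial B_1$. Then $u_2-u_1\ge c(n,L,\lambda_1,\lambda_2)>0$ on $B_{1/2}$.
\end{enumerate}

\begin{lemma}\label{lem:separation}
Let $k=2$ and $\delta>0$. There are $r,c_1>0$ and a finite family of smooth admissible functions on $\overline B_{2r}$, all depending only on the data and $\delta$, with the following property. If $d(x_0)\ge\delta$, then $\overline B_{2r}(x_0)\subset\Omega$, and a translate $\bar u$ of a member of the family satisfies
\[
 \bar u\le u\ \text{ on }\partial B_{2r}(x_0),\qquad \bar u(x_0)\ge u(x_0)+c_1 .
\]
\end{lemma}

\begin{proof}
Choose $r\le\delta/3$ so that $\lambda:=r^2\inf_\Sigma f\le\lambda_0$. The function $\hat u(x)=(u(x_0+rx)-u(x_0))/r$ satisfies $\sigma_2\ge\lambda$ on $B_2$ and has bounded $C^1$ norm. Let $0<s\le1$. By the Arzel\`a--Ascoli theorem, we can pick $g$ from a fixed finite set of smooth functions, depending on $s$, so that $\hat u-s\le g\le\hat u$ on $\partial B_2$.

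Let $u_1$ and $\bar u$ solve $\sigma_2=\lambda$ and $\sigma_2=\lambda/2$ in $B_2$ with boundary values $g$. Let $u_2$ solve $\sigma_2=\lambda/2$ in $B_1$ with boundary values $u_1$. By comparison, $\hat u-s\le u_1\le\max g$ and $u_1\le\bar u$ in $B_2$, and so $u_2\le\bar u$ in $B_1$. Results (2) and (3) give $u_2(0)\ge u_1(0)+c$ with $c$ independent of $s$. Thus $\bar u(0)\ge\hat u(0)+c-s$. Take $s=\min\{1,c/2\}$ and scale back.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C2} in case \textup{(A)}]
Let $\delta$ be as in Lemma~\ref{lem:collar}, let $d(x_0)\ge\delta$, and take $\bar u$ from Lemma~\ref{lem:separation}. Use \eqref{eq:Phi} on the part $\cU$ of $\Sigma$ over $\overline B_{2r}(x_0)$, with $\chi\equiv0$, $t_0=0$ and $\zeta=K(\bar u(x)-x_{n+1})$, where $K\ge K_0$.

If $X_0$ is an interior point, then $w\le C_K$ by Proposition~\ref{prop:pog}. Otherwise $\zeta(X_0)\le0$ and $w\le CM$. In both cases \eqref{eq:compare} gives
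\[
 |h|(x_0)\le C_K+Ce^{-c_1K}M,
\]
with $C$ independent of $K$. Insert this in Lemma~\ref{lem:collar}, and fix $K$ so large that the last term is absorbed. This bounds $M$.
\end{proof}

\section{Optimality, existence, and uniqueness}\label{sec:exist}

\subsection{Optimality of the volume threshold}

If $u$ is admissible and $\sigma_k=1$, Maclaurin's inequality gives $\operatorname{div}(Du/W)=\sigma_1\ge n/R_{n,k}$. Since $|Du|<W$, integration yields $n|\Omega|<R_{n,k}|\partial\Omega|$. For $\Omega=B_R$ this forces $R<R_{n,k}$, which proves Remark~\ref{rem:optimal}.

\subsection{The continuity argument}

\begin{proof}[Proof of Theorem~\ref{thm:robin}]
The difference of two solutions attains its maximum on $\partial\Omega$. The boundary condition shows that this maximum is not positive, so the solution is unique.

For existence, let $\varrho\in C^{4,\alpha}(\overline\Omega)$ satisfy $D^2\varrho\in\Gamma_k$ on $\overline\Omega$, with $\varrho=0$ and $\varrho_\nu=1$ on $\partial\Omega$. One may take a regularized maximum of $-d+d^2$, restricted to a thin collar, and a small multiple of $|x|^2-L$ with $L>\max_{\overline\Omega}|x|^2$.

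Fix $\eps_0>0$, independent of $a$, so small that $\eps_0\varrho$ and $\eps_0\varrho/2$ are admissible and $f_0:=\sigma_k(\kappa[\eps_0\varrho])<f$. For $0\le s\le1$ consider
\begin{equation}\label{eq:path}
 \sigma_k(\kappa)=(1-s)f_0+sf\ \text{ in }\Omega,\qquad
 u_\nu=-au+s\varphi_0\ \text{ on }\partial\Omega .
\end{equation}
At $s=0$ the function $u_0=\eps_0(\varrho-1/a)$ is a solution. The linearized operator is elliptic with no zeroth-order term, and its boundary operator is $\partial_\nu+a$. It is invertible by \cite[Theorem~6.31]{GT}, so the set of solvable $s$ is open.

The right-hand side of the equation in \eqref{eq:path} lies between $f_0$ and $f$. So Lemma~\ref{lem:height} and Proposition~\ref{prop:gradient} give a $C^1$ bound independent of $s$. In case (i), Theorem~\ref{thm:C2}(A) bounds $D^2u$. In case (ii), comparison gives $u\le u_0$, and with Lemma~\ref{lem:height} we obtain
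\begin{equation}\label{eq:slope}
 \eps_0\le u_\nu=-au\le1\qquad\text{on }\partial\Omega .
\end{equation}
Then Theorem~\ref{thm:C2}(B) applies with $\bar u=\eps_0\varrho/2$ and $\theta=\eps_0/2$.

In both cases $\kappa$ stays in a compact subset of $\Gamma_k$. The equation $F(\kappa)=\psi$ is therefore uniformly elliptic, and it is concave in $D^2u$. The estimate of Lieberman and Trudinger \cite[Theorem~1.1]{LT} gives a uniform $C^{2,\alpha'}$ bound for some $\alpha'>0$, and Schauder theory gives a uniform $C^{4,\alpha}$ bound. So the set of solvable $s$ is closed, and it contains $s=1$.
\end{proof}

\subsection{The Neumann limit}

\begin{proof}[Proof of Theorem~\ref{thm:neumann}]
Take $f=1$. In case (i) we have $\mu<1$. In case (ii) we have $\mu<2^{-1/2}$, that is, $r_0<1$. So Theorem~\ref{thm:robin} gives a solution $u_a$ for all small $a$.

Lemma~\ref{lem:height} bounds $au_a$, and the second part of Proposition~\ref{prop:gradient} bounds $Du_a$, independently of $a$. The constants in \eqref{eq:slope} do not depend on $a$, and neither do the bounds for $\varphi_0-ax_{n+1}$ and its derivatives along the graph. Hence Theorem~\ref{thm:C2} bounds $D^2u_a$ uniformly.

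Let $m_a$ be the mean value of $u_a$. The function $u_a-m_a$ solves the same equation, with normal derivative $-a(u_a-m_a)-am_a+\varphi_0$. As above, it is bounded in $C^{4,\alpha}(\overline\Omega)$. Along a sequence $a\downarrow0$ we have $-am_a\to\lambda$, and $u_a-m_a$ converges in $C^4$ to an admissible solution $u\in C^{4,\alpha}(\overline\Omega)$.

Finally, let $(u,\lambda)$ and $(\tilde u,\tilde\lambda)$ be two solutions. The maximum of $u-\tilde u$ is attained on $\partial\Omega$, so $\lambda\ge\tilde\lambda$, and by symmetry $\lambda=\tilde\lambda$. At this maximum the two gradients then agree. The Hopf lemma and the comparison principle show that $u-\tilde u$ is constant.
\end{proof}

\end{document}
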